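\documentclass[reprint,floatfix,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ev}[3]{\langle #1|#2|#3\rangle}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hch}{H_{\mathrm{ch}}}
\newcommand{\Hlog}{H_{\mathrm{log}}}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{Chain Ends and the Chain-Strength Sweet Spot in Quantum Annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum annealers represent each logical spin by a ferromagnetic chain. Experiments find a sweet spot for the chain strength and an excess of faults at the chain ends. Here we prove how the minimum gap of the closed system depends on the chain strength. For the standard clique embedding, a sweet spot need not exist. There are instances with constant logical gap for which every chain strength either breaks a chain in the ground state or leaves a gap exponentially small in the chain length $L$. The cause is the reduced magnetization of the end spins. Closing the chains into rings removes this obstruction for every instance and takes four times as many Chimera qubits. For logical gap $\delta$, a static chain strength proportional to $L^{5/4}/\delta$ then guarantees a gap proportional to $\delta^2/L^{3/2}$, and both powers of $\delta$ are optimal for this embedding. The same embedding reproduces any forward logical anneal in polynomial time, with arbitrarily small probability of a chain break.
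\end{abstract}

\maketitle

\section{Introduction}

Quantum annealing (QA) searches for the ground state of an Ising Hamiltonian by gradually turning off a transverse field \cite{KN,Farhi}. The time needed for adiabatic evolution is governed by the minimum gap along the path \cite{JRS}. Because the hardware is sparsely connected, a dense problem must first be embedded, with a chain of physical spins standing for each logical spin \cite{Choi,BKR}. The relevant gap is then that of the embedded Hamiltonian, which depends on the chain strength.

Grant and Humble measured this dependence through the probability of success for portfolio problems with up to 20 spins \cite{GH}. Weak chains broke, strong chains gave unbroken excited states, and the best results came from an intermediate sweet spot. They also found that faults concentrate at the ends of the chains. Their results leave open whether a sweet spot exists for every instance, where it lies, and how much of the logical performance it recovers.

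The known guarantees on chain strength ensure that the \emph{final} Hamiltonian has an unbroken ground state \cite{Choi,FW,LK}. Along the path, chain strength has been studied mainly through numerics and heuristics \cite{Venturelli,Pausing}. K\"onz et al.\ found by quantum Monte Carlo that Chimera embedding raises the time to solution to a power between about 2.3 and 2.8, and they pointed to the exponentially small tunneling splitting of a long chain \cite{Konz}. Raymond et al.\ recognized that peripheral spins transmit weaker effective couplings and proposed a heuristic reweighting \cite{Raymond}. Knysh et al.\ improved annealing in a one-dimensional model by making all chains critical together \cite{Knysh}.

The closest rigorous work is that of Bravyi and Hastings \cite{BH}. They reduced transverse-field Ising models to degree three by encoding each qubit in a nearly critical ring, and deduced that adiabatic paths can be simulated with polynomial overhead. Their simulator is retuned at each point of the path, and their theorems leave the degree of the polynomial unspecified. Werner recently obtained polynomial simulation of circuits with a global transverse field, using non-monotonic schedules \cite{Werner}.

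Here we treat the ordinary forward anneal with static couplers. We prove that the clique embedding can turn a constant gap into an exponentially small one at every useful chain strength (Theorem~\ref{thm:open}). For rings we locate a sweet spot for every instance (Theorem~\ref{thm:ring}) and prove that its quadratic loss in the gap is optimal (Theorem~\ref{thm:tight}). We then bound the probabilities of success and of chain breaks (Theorem~\ref{thm:dyn}). The ring encoding and its first-order analysis are taken from Ref.~\cite{BH}. What we add on the positive side is that one fixed set of Chimera couplers sweeps out the entire logical path, with explicit overhead. To our knowledge the two impossibility results are new.

We define the embeddings in Sec.~\ref{sec:emb} and the figures of merit in Sec.~\ref{sec:bench}. Section~\ref{sec:methods} contains four lemmas, Sec.~\ref{sec:results} states and proves the theorems, and Sec.~\ref{sec:concl} discusses their scope.

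\section{Annealing with Embedded Hamiltonians}\label{sec:emb}

Let $X$ and $Z$ denote Pauli operators. The logical problem on $n$ spins and its annealing path are
\begin{align}
H_P&=\sum_i h_iZ_i+\sum_{i<j}J_{ij}Z_iZ_j,\\
\Hlog(u)&=-(1-u)\sum_iX_i+uH_P,\quad 0\le u\le1 .
\end{align}
We set $\hbar=1$ and $W=\max\{1,\sum|h_i|+\sum|J_{ij}|\}$.

\subsection{Embedded Hamiltonians}

Logical spin $i$ is represented by a chain $T_i$ of $L$ physical spins, and $J_{ij}$ is placed on a coupler between sites $a_{ij}\in T_i$ and $a_{ji}\in T_j$. Hardware couplers are bounded, so we fix the intra-chain coupling at unit magnitude and divide the problem by the chain strength $k>0$:
\begin{align}
H(s)&=-(1-s)\sum_aX_a-s\sum_{\langle ab\rangle}Z_aZ_b+\frac{s}{k}V,\label{eq:H}\\
V&=\sum_{i<j}J_{ij}Z_{a_{ij}}Z_{a_{ji}}+\lambda(s)\sum_i\frac{h_i}{L}\sum_{a\in T_i}Z_a .
\end{align}
Here $\langle ab\rangle$ runs over intra-chain edges, and $\|V\|\le W$. The global bias gain $\lambda(s)\in[0,1]$ is continuous, with $\lambda(1)=1$. The usual choice is $\lambda\equiv1$, and the gain plays no role when all $h_i=0$. If $k>W$, all ground states of $H(1)$ are unbroken, since a break costs at least $2$ and gains at most $2W/k$.

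A Chimera cell $(x,y)$ contains four horizontal and four vertical qubits, labeled by a track $t=1,\dots,4$. Within a cell, each horizontal qubit is coupled to each vertical qubit. Horizontal qubits are also coupled to the same track in cells $(x\pm1,y)$, and vertical qubits to the same track in cells $(x,y\pm1)$. Let $q=\lceil n/4\rceil$.

The \emph{clique embedding} \cite{BKR} used in Ref.~\cite{GH} consists of $q$ bundles of four parallel paths with $L=q+1$. Each path turns in one corner cell. Each of its $q-1$ qubits outside that cell carries the couplers to exactly one other bundle, and any two bundles meet once.

Our \emph{ring embedding} uses $2q\times2q$ cells. For $0\le\alpha<q$, ring $(\alpha,t)$ follows track $t$ around the square with opposite corners $(\alpha,\alpha)$ and $(\alpha+q,\alpha+q)$. It uses horizontal qubits on the horizontal sides and vertical qubits on the vertical sides, so $L=4(q+1)$. Different values of $\alpha$ use different rows and columns, so the rings are disjoint. For $(\alpha,t)$ lexicographically before $(\alpha',t')$, we couple the two rings in cell $(\alpha+q,\alpha')$, through vertical qubit $t$ and horizontal qubit $t'$.

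\subsection{Chains as Logical Qubits}

Put $g=(1-s)/s$. An isolated chain contributes $s\Hch$ to Eq.~\eqref{eq:H}, where
\begin{equation}
\Hch=-g\sum_aX_a-\sum_{\langle ab\rangle}Z_aZ_b+\text{const}
\end{equation}
and the constant sets the ground energy to zero. The parity $\prod_aX_a$ is conserved. Let $\ket e$ and $\ket o$ be the lowest even and odd states, with energies $0$ and $\Delta(g)$.

In the $X$ basis, $\Hch$ has nonpositive off-diagonal entries and is irreducible in each parity sector. By the Perron--Frobenius theorem, $\ket e$ and $\ket o$ are unique and can be chosen positive within their sectors. Hence
\begin{equation}
m_a=\ev{e}{Z_a}{o}\in(0,1].
\end{equation}
On a ring, uniqueness and translation symmetry give $m_a=m$ for all $a$.

Define the encoding $\E$ on each chain by $\E\ket+=\ket e$ and $\E\ket-=\ket o$. Then
\begin{equation}\label{eq:proj}
\E^\dagger Z_a\E=m_aZ,\qquad \E^\dagger\Hch\E=\tfrac12\Delta\,(1-X).
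\end{equation}
At $g=0$, $\E$ maps logical basis states to unbroken configurations. For several chains we use the same symbol for the tensor product, and write $P=\E\E^\dagger$ and $Q=1-P$.

\section{Benchmarks}\label{sec:bench}

Flipping all spins in a bias-free connected component of the problem is a symmetry. The anneal stays in the sector invariant under all such flips, and we measure gaps in that sector. Our first benchmark compares
\begin{equation}
\delta=\min_u\gap\Hlog(u),\qquad \delta_k=\min_s\gap H(s).
\end{equation}
Evaluating the gap at $s=1$ gives, for $k>W$,
\begin{equation}\label{eq:upper}
\delta_k\le \gap(H_P)/k\le 2W/k .
\end{equation}
The other benchmarks are those of Ref.~\cite{GH}. The probability of success $p_s$ is the probability of measuring an unbroken optimal solution, and $p_b$ is the probability that at least one chain is broken.

Our test instance is the frustrated triangle
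\begin{equation}
H_\theta=Z_1Z_2+Z_1Z_3+(1-\theta)Z_2Z_3,\quad 0<\theta<1 .
\end{equation}
Its symmetric sector has a basis $\ket{\nu_0},\dots,\ket{\nu_3}$. All spins agree in $\ket{\nu_0}$, and spin $i$ opposes the other two in $\ket{\nu_i}$. The ground state is $\ket{\nu_1}$, and relative to it the four energies are $4,0,2\theta,2\theta$.

In this basis $-\sum X_i=1-4\ket\xi\langle\xi|$, with $\ket\xi=\frac12\sum_j\ket{\nu_j}$. After dropping constants, the trial state $\ket{\nu_1}$ shows that the lowest level of $\Hlog(u)$ is at most $-(1-u)$. Any unit vector orthogonal to $\ket\xi$ has weight at least $1/4$ off $\ket{\nu_1}$, so the second level is at least $u\theta/2$. Therefore
\begin{equation}\label{eq:tri}
\theta/2\le\delta\le2\theta .
\end{equation}

\section{Methods}\label{sec:methods}

We first collect what we need from the free-fermion solution of a single chain \cite{LSM,Pfeuty}.

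\begin{lemma}[Open chains]\label{lem:open}
Fix $g<1$. Then $\Delta\le2g^L$, and all other excited levels of $\Hch$ are at least $2(1-g)$. As $L\to\infty$, $m_1=m_L\to(1-g^2)^{1/2}$. As the distance from $a$ to both ends diverges, $m_a\to(1-g^2)^{1/8}$.
\end{lemma}

\begin{proof}
Let $\gamma_j=X_1\cdots X_{j-1}Z_j$ and $\gamma'_j=X_1\cdots X_{j-1}Y_j$. Up to a constant, $\Hch=i\sum\gamma'_jM_{jl}\gamma_l$, with $M_{jj}=g$ and $M_{j,j+1}=-1$. The fermion energies are twice the singular values of $M$. By Weyl's inequality, $L-1$ of these lie in $[1-g,1+g]$.

The vector $x=(1,g,\dots,g^{L-1})$ has $\|Mx\|=g^L$. So the smallest singular value is at most $g^L$, and its right singular vector is within $O(g^L)$ of $x/\|x\|$. Since $Z_1=\gamma_1$, $m_1$ is the modulus of the first entry of that vector. This proves all but the last claim.

By Wick's theorem, $\ev{e}{Z_aZ_{a+r}}{e}$ is, up to sign, an $r\times r$ minor of $M(M^TM)^{-1/2}$. Far from the ends, the entries of this matrix converge to their infinite-chain values. Indeed, the edge mode is localized, and on the remaining spectrum the inverse square root is a uniform limit of polynomials. The infinite-chain correlation tends to $\rho=(1-g^2)^{1/4}$ as $r\to\infty$ \cite{Pfeuty}.

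Let $\bar Z$ be the average of $Z_b$ over the $\ell$ sites following $a$, and write $\bar Z\ket e=\bar m\ket o+\ket w$ with $\ket w\perp\ket o$. The double commutator gives
\[
\ev{e}{\bar Z\Hch\bar Z}{e}=\frac{2g}{\ell^2}\sum_b\ev{e}{X_b}{e}\le\frac{2g}{\ell},
\]
so $\|w\|^2=O(1/\ell)$. Thus $\ev{e}{\bar Z^2}{e}=\bar m^2+O(1/\ell)$ and $\ev{e}{Z_a\bar Z}{e}=m_a\bar m+O(\ell^{-1/2})$. Both expectations tend to $\rho$ when first the distance to the ends and then $\ell$ diverge. As $\bar m>0$, we get $m_a\to\sqrt\rho$.
\end{proof}

In the encoded state $\E\ket{\!\uparrow}$, spin $a$ points the wrong way with probability $(1-m_a)/2$. For small $g$ this is about $g^2/4$ at an end and $g^2/16$ in the bulk, in qualitative agreement with Ref.~\cite{GH}.

\begin{lemma}[Rings]\label{lem:ring}
Let $L\ge3$.

(i) All levels of $s\Hch$ other than those of $\ket e$ and $\ket o$ are at least $4/L$. For $g\le1$, the gap within the odd sector is also at least $4/L$.

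(ii) If $g\ge1-1/L$, then $s\Delta\ge1/(8L)$.

(iii) If $g<1$, then $m^2\ge(1-g^2)^{1/4}$.

(iv) If $g\le1/2$, then $\Delta\le2g^L$, and all other excited levels of $\Hch$ are at least $2(1-g)$.
\end{lemma}

\begin{proof}
The fermion energies are $\varepsilon_p=2|1-ge^{ip}|$. They satisfy $\varepsilon_p\ge2|1-g|$ and $s\varepsilon_p\ge2|\sin(p/2)|$. Even states contain an even number of fermions with $e^{ipL}=-1$. Odd states contain fermions with $e^{ipL}=1$, even in number for $g\le1$ and odd in number for $g>1$. For $g\le1$ the splitting is \cite{DR}
\begin{equation}\label{eq:DR}
\Delta=\frac{4Lg^L}{\pi}\int_0^1\frac{t^{L-3/2}\sqrt{(1-t)(1-g^2t)}}{1-(gt)^{2L}}\,dt ,
\end{equation}
and $\Delta(g)=2(g-1)+g\Delta(1/g)$ for $g>1$. In particular, the fermion vacuum of the odd sector is never below that of the even sector.

An even state other than $\ket e$ has at least two fermions, each with $|p|\ge\pi/L$. An odd state other than $\ket o$ has a fermion with $|p|\ge2\pi/L$. This gives (i) and the second part of (iv). The first part of (iv) follows by bounding the square root in Eq.~\eqref{eq:DR} by $1$ and the denominator by $63/64$.

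Bounding the integrand below by $t^{L-1}(1-t)$ gives $\Delta\ge4g^L/[\pi(L+1)]$. For $1-1/L\le g\le1$ we have $g^L\ge8/27$ and $s\ge1/2$, which proves (ii) there. For $g>1$, we have $s\Delta(g)=2(1-2s)+(1-s)\Delta(1/g)$. The second term is at least $1/(8L)$ if $1/g\ge1-1/L$. Otherwise the first term is at least $1/L$.

For (iii) we use the exact form factor \cite{IST}, as does Ref.~\cite{BH}:
\begin{equation}
m^2=(1-g^2)^{1/4}\exp\Big[-\tfrac14\sum_{p,p'}c_pc_{p'}\ln(\varepsilon_p+\varepsilon_{p'})\Big].
\end{equation}
The sums run over both sets of momenta, with $c_p=e^{ipL}=\pm1$. Since $\sum c_p=0$, the exponent equals $\frac14\int_0^\infty(\sum_pc_pe^{-t\varepsilon_p})^2\,dt/t\ge0$.
\end{proof}

The next lemma eliminates excitations inside the chains by standard Schur-complement estimates.

\begin{lemma}\label{lem:elim}
Let $H=H_c+D$. Suppose that $H_c\ge0$ commutes with $P$, has a null vector in the range of $P$, and is at least $G$ on the range of $Q$. Let $\|D\|\le v\le G/8$ and $K=\E^\dagger H\E$.

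(a) $\gap H\ge\min\{\gap K-2v^2/G,\ G/4\}$.

(b) A ground state $\psi$ of $H$ has energy $|E_0|\le v$ and satisfies $\|Q\psi\|\le2v/G$. Moreover, $\E^\dagger\psi$ is a ground state of
\[
F=K-\E^\dagger DQ\,(QHQ-E_0)^{-1}QD\E .
\]

(c) $\|e^{-iHt}\E-\E e^{-iKt}\|\le(v/G)[2+t(v+\|K\|)]$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $PDQ+QDP\ge-(2v^2/G)P-(G/2)Q$. Hence
\[
H\ge PHP-(2v^2/G)P+(3G/8)Q .
\]
This bounds the second level of $H$ from below. The first level is at most the lowest level of $K$, which is at most $v$. This proves (a).

For (b), $QHQ-E_0\ge G/2$ on the range of $Q$, and $Q\psi=-(QHQ-E_0)^{-1}QDP\psi$. The operator $F-E_0$ is a Schur complement of $H-E_0\ge0$. It is therefore nonnegative, and it annihilates $\E^\dagger\psi$.

For (c), put $R=H_c^{-1}QD\E$, so that $\|R\|\le v/G$. Then $H(\E-R)-(\E-R)K=RK-DR$, and Duhamel's formula applies.
\end{proof}

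Our last tool converts a change of the logical state into an exponentially small gap. The difficulty is that $1/k$ may be a constant, so errors of finite order in $1/k$ would swamp the gap. We avoid them by using positivity. For $s<1$, let $\psi(s)$ be the ground state of $H(s)$, which is unique and positive in the $Z$ basis. Define
\begin{equation}
\hat\varphi=\frac{\E^\dagger\psi}{\|\E^\dagger\psi\|},\qquad f(s)=\ev{\hat\varphi}{Z_2Z_3}{\hat\varphi}.
\end{equation}

\begin{lemma}[Crossing]\label{lem:cross}
Let $J_{23}\ne0$, $s_0\ge1/2$ and $0<\zeta\le1$. Suppose that, for all $s\in[s_0,1)$, every chain has $\Delta\le\epsilon$ and all other excited levels of $\Hch$ are at least $G$, where $G\le2$. Put $\eta=\sqrt{2\epsilon/G}$ and $v=W/k$, and assume $2\eta+6v/G\le\zeta/2$. If $f(s_0)\le1-\zeta$ and $f(s)\to1$ as $s\to1$, then
\[
\delta_k\le200L\eta/\zeta .
\]
\end{lemma}

\begin{proof}
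By continuity, $f(s)=1-\zeta$ for some $s\in[s_0,1)$. Fix this $s$. Up to a constant, $H(s)/s$ equals $H=H_c+D$, where $H_c$ is the sum of the chain Hamiltonians and $D=V/k$. All entries below refer to the $Z$ basis.

\emph{A diagonal logical operator.} On one chain, let $S(\sigma)=\pm1$ be the sign of the amplitude $o(\sigma)$, chosen at zeros so that $S(-\sigma)=-S(\sigma)$. The vector $S\ket o$ is even and nonnegative. Its energy is at most $\epsilon$, because $\Hch$ has nonpositive off-diagonal entries. Its component orthogonal to the positive vector $\ket e$ therefore has squared norm at most $\epsilon/G$. It follows that $\|S\ket o-\ket e\|=\|S\ket e-\ket o\|\le\eta$. With $\Sigma=S_2S_3$,
\begin{equation}\label{eq:Sigma}
\|\Sigma\E-\E Z_2Z_3\|\le2\eta .
\end{equation}
Lemma~\ref{lem:elim}(b) now gives $|\ev{\psi}{\Sigma}{\psi}-f|\le2\eta+6v/G\le\zeta/2$, and so $1-\ev{\psi}{\Sigma}{\psi}^2\ge\zeta/2$.

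\emph{The trial state.} The unit vector $\Sigma\psi$ lies in the symmetric sector. Its energy exceeds $E_0$ by $\ev{\psi}{B}{\psi}$, where $B=\Sigma H\Sigma-H$. Thus
\begin{equation}\label{eq:var}
\gap H\le(2/\zeta)\ev{\psi}{B}{\psi}.
\end{equation}
The entries of $B$ are $0$ or $2g$. Also $B=\Sigma H_{23}\Sigma-H_{23}\le\Sigma H_{23}\Sigma$ as operators, where $H_{23}$ is the sum of $\Hch$ over chains 2 and 3.

\emph{Comparison with uncoupled chains.} Since $D$ is diagonal, the Trotter formula gives $e^{-\beta H}\le e^{\beta v}e^{-\beta H_c}$ entrywise. Consequently, again entrywise,
\[
0\le\psi=e^{\beta E_0}e^{-\beta H}\psi\le e^{2\beta v}\phi,\qquad \phi=e^{-\beta H_c}\psi .
\]
Choose $e^{-\beta G}=\eta$. Then $\|\phi\|\le1$ and $\|Q\phi\|\le\eta$. By Eq.~\eqref{eq:Sigma}, $\Sigma\phi$ is within $3\eta$ of a vector of norm at most $1$ in the range of $P$. We have $H_{23}\le2\epsilon$ on that range, and $\|H_{23}\|\le8L$. Hence
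\[
\ev{\phi}{B}{\phi}\le\big(\sqrt{2\epsilon}+3\eta\sqrt{8L}\big)^2\le100L\eta^2 .
\]
As $B$ has nonnegative entries,
\[
\ev{\psi}{B}{\psi}\le e^{4\beta v}\ev{\phi}{B}{\phi}\le100L\eta^{2-4v/G}\le100L\eta .
\]
Equation~\eqref{eq:var} completes the proof.
\end{proof}

\section{Results}\label{sec:results}

We begin with the clique embedding. The mechanism is that end spins weaken the couplers attached to them. This reorders the logical energies until a stage of the anneal at which the chains can barely tunnel.

\begin{theorem}\label{thm:open}
Fix $\theta\in(0,1)$. There are positive constants $\kappa,k_0,L_0,c,C$, depending only on $\theta$, such that every clique embedding with $L\ge L_0$ contains three chains, labeled $1,2,3$, with the following property. Let $H_P=H_\theta+H'$, where $H'$ is any Ising Hamiltonian on the $n$ spins whose coefficients have absolute sum at most $\kappa$. Then, for every gain $\lambda$ and every $k\ge k_0$,
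\[
\delta_k\le Ce^{-cL}.
\]
\end{theorem}

\begin{proof}
Choose $g_0\in(0,1)$ with $(1-g_0^2)^{1/4}<1-\theta$, and put $s_0=1/(1+g_0)$. Choose $\kappa\in(0,\theta)$ with
\[
4\kappa<(1-\theta)(1-g_0^2)^{1/4}-(1-g_0^2)^{1/2}.
\]
By Lemma~\ref{lem:open}, there is a constant $d$ such that, at $g_0$ and for large $L$,
\begin{equation}\label{eq:margin}
(1-\theta)m_am_b-m_1\ge4\kappa
\end{equation}
whenever neither $a$ nor $b$ is among the first or last $d$ sites.

At most $2dq$ of the $q(q-1)/2$ pairs of bundles meet at one of these excluded sites. For large $L$ we can therefore choose chains 2 and 3 whose coupler avoids them. At least one end qubit of chain 2 lies outside its corner cell. We take chain 1 from the bundle that meets chain 2 there.

If $k>g_0^{-L/3}$, Eq.~\eqref{eq:upper} already gives the claim. Assume $k_0\le k\le g_0^{-L/3}$, so that $n\Delta(g_0)\le k^{-2}$ for large $L$. Apply Lemma~\ref{lem:elim}(b) to $H(s_0)/s_0$. By Eq.~\eqref{eq:proj},
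\[
kF=j_{12}Z_1Z_2+j_{13}Z_1Z_3+j_{23}Z_2Z_3+F',
\]
where $\|F'\|\le\kappa+O(1/k)$. The three couplings are positive, and $j_{23}-j_{12}\ge4\kappa$ by Eq.~\eqref{eq:margin}.

The lowest value of the first three terms with $Z_2Z_3=1$ is $j_{23}-j_{12}-j_{13}$. With $Z_2Z_3=-1$ they attain $-j_{23}+j_{12}-j_{13}$, which is lower by at least $8\kappa$. The weight of the ground state $\hat\varphi$ on $Z_2Z_3=1$ is therefore at most $2\|F'\|/(8\kappa)$. This is at most $1/2$ when $k_0$ is large, so $f(s_0)\le0$.

At $s=1$, every ground state is unbroken and has $Z_2Z_3=1$, because $k>W$ and $\kappa<\theta$. Hence $f(s)\to1$. Lemma~\ref{lem:cross} applies with $\zeta=1$, $\epsilon=2g_0^L$ and $G=2(1-g_0)$, and gives $\delta_k=O(Lg_0^{L/2})$.
\end{proof}

For $H'=0$ the logical gap is at least $\theta/2$, independently of $n$. Fully connected examples also exist. Give spin 1 a bias $\kappa/3$ and each spin $i\ge4$ a bias $\kappa/(3n)$. The logical path is then a sum of independent parts. The triangle has a gap bounded below by a constant, by Perron--Frobenius and compactness, and each other spin has gap at least $\kappa/(3n)$. Adding arbitrary couplings of size $c'n^{-3}$ to all pairs, with $c'$ small, leaves $\delta=\Omega(1/n)$.

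Weak chains offer no escape. Starting from $H'=0$, place a second triangle $4k_0H_{1/2}$ on unused spins in three different bundles. It is decoupled from the first, so $\delta$ remains bounded below by a constant and the bound on $\delta_k$ persists for $k\ge k_0$. For $k<k_0$, any unbroken state violates a coupler of the second triangle. Flipping one qubit of that coupler gains more than $4$ and costs at most $4$, so every ground state is broken. For this instance, \emph{no} chain strength gives both an unbroken solution and a gap above $Ce^{-cL}$.

We next show that rings remove the obstruction for all instances. The exponential smallness of $\Delta$ is harmless here, because its decay is what turns off the logical transverse field.

\begin{theorem}\label{thm:ring}
Embed any $H_P$ with $\delta>0$ using rings of equal length $L$, and set $\lambda(s)=m$. For every
\[
k\ge k_*=16W^2L^{5/4}/\delta,
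\]
the minimum gap satisfies
\[
\frac{\delta}{3kL^{1/4}}\le\delta_k\le\frac{\gap H_P}{k}.
\]
In particular, $\delta_{k_*}\ge\delta^2/(48W^2L^{3/2})$.
\end{theorem}

The gain $m=m(g(s))$ depends only on $s$ and $L$. Without biases, the only time dependence is the usual schedule $s(t)$.

\begin{proof}
Up to a constant, $H(s)=H_c+D$, where now $H_c$ is the sum of the operators $s\Hch$ and $D=sV/k$. Since $m_a=m=\lambda$, Eq.~\eqref{eq:proj} gives $\E^\dagger V\E=m^2H_P$. The projected Hamiltonian is thus exactly a point on the logical path:
\begin{gather}
K=\tfrac12ns\Delta+r\,\Hlog(u),\label{eq:K}\\
r=\frac{s\Delta}{2}+\frac{sm^2}{k},\qquad u=\frac{sm^2}{kr}.\label{eq:ru}
\end{gather}
If $g\le1-1/L$, then $s\ge1/2$ and $m^2\ge L^{-1/4}$ by Lemma~\ref{lem:ring}(iii). Otherwise $r\ge1/(16L)$ by Lemma~\ref{lem:ring}(ii). In either case,
\begin{equation}\label{eq:r}
r\ge\frac{1}{2kL^{1/4}}\qquad\text{whenever }k\ge8L^{3/4}.
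\end{equation}

Because $\delta\le2W$, we have $k\ge8WL^{5/4}$. So Eq.~\eqref{eq:r} holds, and Lemma~\ref{lem:elim}(a) applies in the symmetric sector with $G=4/L$ and $v=W/k$. It gives
\[
\gap H(s)\ge\min\Big\{\frac{\delta}{2kL^{1/4}}-\frac{W^2L}{2k^2},\ \frac1L\Big\}.
\]
For $k\ge k_*$, the subtracted term is at most $\delta/(32kL^{1/4})$, and $1/L\ge\delta/k$. This proves the lower bound. The upper bound is Eq.~\eqref{eq:upper}.
\end{proof}

The value $k_*$ is far larger than what is needed for an unbroken ground state, and one might suspect that the factor $1/\delta$ is an artifact of perturbation theory. It is not. Second-order energy shifts produce a late crossing whenever $k\ll1/\delta$, much as they do for logical problems in Refs.~\cite{AC,AKR}.

\begin{theorem}\label{thm:tight}
There are positive absolute constants $k_0,L_0,c,C$ with the following property. In the ring embedding with $L\ge L_0$, place spins $1,2,3$ on rings $(1,1)$, $(0,1)$, $(1,2)$, and let $H_P=H_\theta$ for any $\theta\in(0,1)$. Then
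\[
\delta_k\le\begin{cases}Ce^{-cL},&k_0\le k\le c/\theta,\\[2pt] 2\theta/k,&k\ge k_0 .\end{cases}
\]
Consequently, $\sup_{k\ge k_0}\delta_k=O(\delta^2+e^{-cL})$.
\end{theorem}

\begin{proof}
The second bound is Eq.~\eqref{eq:upper}, and the last claim follows from the two bounds and Eq.~\eqref{eq:tri}. For the first bound we may assume $k\le2^{L/3}$, and we may ignore the unused rings. Take $g_0=1/2$ and $s_0=2/3$. As before, $f(s)\to1$ as $s\to1$. By Lemmas~\ref{lem:ring}(iv) and \ref{lem:cross}, it suffices to prove $f(s_0)\le1-\zeta$ for some absolute constant $\zeta>0$.

\emph{Effective Hamiltonian.} Let $H_c$ be the sum of the three operators $\Hch$ at $g_0$. Form $\tilde H_c$ from it by lowering the energy of each $\ket o$ to zero. Since $\Delta\le2k^{-3}$, Lemma~\ref{lem:elim}(b) gives
\begin{gather*}
F=(m^2/k)H_\theta+K_2+O(k^{-3}),\\
K_2=-k^{-2}\,\E^\dagger VQ\tilde H_c^{-1}QV\E .
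\end{gather*}
We evaluate $K_2$ in a logical basis state $\ket x$, with $x_i=\pm1$. Terms that use the same coupler twice commute with the parity of each ring, so their expectation is independent of $x$.

Now take couplers $ij$ and $il$, attached to ring $i$ at sites $a$ and $b$. Rings $j$ and $l$ are each acted on once, so only ring $i$ can be excited in the intermediate state. The two orderings contribute
\[
-2k^{-2}m^2J_{ij}J_{il}\,\chi_i\,x_jx_l,\qquad
\chi_i=\tfrac12\sum_{\omega=e,o}\ev{\omega}{Z_aRZ_b}{\omega}.
\]
Here $R$ inverts $\Hch$ on the complement of $\ket e$ and $\ket o$, and vanishes on their span. No term of $K_2$ flips all three logical spins, so these diagonal values are also the expectations in the states $\ket{\nu_j}$. Therefore
\begin{multline}\label{eq:K2}
\ev{\nu_1}{K_2}{\nu_1}-\ev{\nu_2}{K_2}{\nu_2}\\
=k^{-2}\big[4m^2(\chi_2-\chi_1)+O(\theta)\big].
\end{multline}

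\emph{The shift has a definite sign.} In our layout, both couplers of ring 2 use the same qubit, while those of ring 1 use distinct qubits $a$ and $b$. Put $\ket w=(Z_a-Z_b)\ket e$, which is orthogonal to $\ket e$ and $\ket o$. Translation symmetry, $R\ge0$ and the Cauchy--Schwarz inequality give
\[
\chi_2-\chi_1\ge\tfrac14\ev{w}{R}{w}\ge\frac{\|w\|^4}{4\ev{w}{\Hch}{w}} .
\]
The double commutator gives $\ev{w}{\Hch}{w}\le4g_0$.

It remains to bound $\|w\|$ from below. Before the shift of $\Hch$, a product state with $\langle X\rangle=g_0/2$ has energy $-1-g_0^2/4$ per site. Hence $\ev{e}{X_a}{e}\ge g_0/4$. Since $X_a$ anticommutes with $Z_aZ_b$, their squared expectations sum to at most $1$. This gives $\|w\|^2=2-2\ev{e}{Z_aZ_b}{e}\ge g_0^2/16$, and so $\chi_2-\chi_1\ge g_0^3/4096$.

\emph{Conclusion.} Suppose $f(s_0)>1-\zeta$. Then $\hat\varphi$ has total weight less than $\zeta/2$ on $\ket{\nu_2}$ and $\ket{\nu_3}$. Comparing its energy with that of $\ket{\nu_1}$ shows that its weight on $\ket{\nu_0}$ is $O(1/k)$. Thus $\hat\varphi$ is within $O(\sqrt{\zeta+1/k})$ of $\pm\ket{\nu_1}$.

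Next, $\ev{\hat\varphi}{F}{\hat\varphi}\le\ev{\nu_2}{F}{\nu_2}$. The expectation of $H_\theta$ in $\ket{\nu_2}$ exceeds its minimum by $2\theta$. Equation~\eqref{eq:K2} therefore implies
\[
4m^2(\chi_2-\chi_1)\le2\theta k+O\big(\theta+\sqrt{\zeta+1/k}\big).
\]
The left side is bounded below by a positive absolute constant, by Lemma~\ref{lem:ring}(iii). This is a contradiction once $\zeta$, $1/k_0$ and $c$ are small.
\end{proof}

Theorems~\ref{thm:ring} and \ref{thm:tight} bound both sides of the sweet spot. For the triangle, the gap is exponentially small for $k_0\le k\le c/\theta$, and it falls as $1/k$ beyond $k_*$. Up to powers of $L$, the best chain strength is $1/\delta$ and the best gap is $\delta^2$, provided that $\delta$ is not itself exponentially small in $L$. Chain strengths below $k_0$ can again be excluded by adding a second triangle.

Finally, we bound $p_s$ and $p_b$ directly. The logical anneal need not be adiabatic, and its ground state may be degenerate. Both anneals start with every spin in $\ket+$ and end with a measurement in the $Z$ basis.

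\begin{theorem}\label{thm:dyn}
Use rings as in Theorem~\ref{thm:ring}. Let $u(t)$ be any nondecreasing logical schedule of duration $T\ge1$, and let $0<\varepsilon<1$. There is a threshold $k_1$, polynomial in $n,L,W,T$ and $1/\varepsilon$, such that the following holds for every $k\ge k_1$. Some continuous nondecreasing schedule $s(t)$ from $0$ to $1$, of duration at most $3kL^{1/4}T$, has an output within total variation distance $\varepsilon$ of the logical output written on unbroken chains. In particular,
\[
p_b\le\varepsilon,\qquad p_s\ge p_s^{\mathrm{log}}-\varepsilon .
\]
\end{theorem}

\begin{proof}
Let $N=\lceil2T(n+W)/\varepsilon\rceil$. Round $u(t)$ to the nearest value $j/N$ with $1\le j<N$. This changes the final logical state by at most $\varepsilon/2$. Let $T_j$ be the time spent at $j/N$.

The function $u(s)$ in Eq.~\eqref{eq:ru} runs continuously from $0$ to $1$. Let $s_j$ be the last point at which it equals $j/N$. These points increase with $j$. For $s\ge s_1$ we have $u(s)\ge1/N$, and hence
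\begin{equation}\label{eq:smallD}
s\Delta\le2N/k .
\end{equation}
Take $k>\max\{16NL,\,2WL,\,N^2\}$. Lemma~\ref{lem:ring}(ii) then shows that $g<1$ for all $s\ge s_1$.

The schedule consists of $N$ linear ramps through $0,s_1,\dots,s_{N-1},1$, each lasting $\tau=\sqrt k$, and a pause of length $T_j/r(s_j)$ at each $s_j$. By Eq.~\eqref{eq:r}, its duration is at most $N\sqrt k+2kL^{1/4}T\le3kL^{1/4}T$.

\emph{Pauses.} By Eq.~\eqref{eq:K}, evolution under $K$ during pause $j$ equals logical evolution for time $T_j$, up to a phase. Lemma~\ref{lem:elim}(c) and Eq.~\eqref{eq:smallD} bound the total error of the pauses by
\begin{equation}\label{eq:err1}
\frac{WL}{2k}\big[N+2L^{1/4}T(W+nN)\big].
\end{equation}

\emph{Ramps.} Dropping $V$ during a ramp costs at most $\tau W/k$. The rings then evolve independently and conserve parity. The first ramp involves only the even sector. In every sector that occurs, the gap is at least $4/L$ by Lemma~\ref{lem:ring}(i), and the Hamiltonian is affine in $s$ with slope at most $2L$.

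The adiabatic estimate \cite{JRS} then carries each sector's real ground state $\omega$ to its final value, up to the dynamical phase, with error $O(L^5/\tau)$. Explicitly, subtract the ground energy to obtain a Hamiltonian $A$ with propagator $U$, and set $y=A^{-1}\dot\omega$. Then $\frac{d}{dt}[U^\dagger(\omega+iy)]=iU^\dagger\dot y$, where $\|y\|=O(L^3/\tau)$ and $\|\dot y\|=O(L^5/\tau^2)$.

On each ramp after the first, the relative phase of $\ket e$ and $\ket o$ is at most $2N\tau/k$ by Eq.~\eqref{eq:smallD}. The ramps therefore preserve the encoded state, up to global phases, with total error
\begin{equation}\label{eq:err2}
O\big(N(nL^5+W+nN)/\sqrt k\big).
\end{equation}
The sum of Eqs.~\eqref{eq:err1} and \eqref{eq:err2} is at most $\varepsilon/2$ once $k$ exceeds a polynomial in the stated parameters. At $s=1$, $\E$ maps logical basis states to unbroken configurations. The total variation distance between the outputs is at most the norm distance between the states.
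\end{proof}

\section{Conclusion}\label{sec:concl}

We have determined the worst-case cost of two embeddings for the annealing gap. With the uniformly programmed clique embedding, the loss can be exponential even for a constant logical gap, and no chain strength repairs it. The end spins singled out by Grant and Humble are responsible. Their smaller magnetization changes which logical state is favored, and this happens even when the final ground state is unbroken and correct.

With rings, every instance has a sweet spot. A chain strength proportional to $1/\delta$ gives a gap proportional to $\delta^2$, up to powers of $L$ and $W$, and neither power of $\delta$ can be improved for our layout. Criteria that examine only the final ground state can therefore underestimate the required chain strength by a factor of order $1/\delta$.

These results concern a closed system with exact controls. The value $k_*$ compresses the problem far below the temperature and coupler precision of present devices, so it is not a recommended hardware setting. Theorems~\ref{thm:open} and \ref{thm:tight} are worst-case statements about gaps. They do not describe the typical portfolio instances of Ref.~\cite{GH}, and they do not exclude tailored diabatic schedules or reweighted couplers. We also do not claim that the powers of $L$ are optimal. Whether some other static embedding achieves a gap of $\delta/\mathrm{poly}(n,W)$ remains open.

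\end{document}
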